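\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{upright}{9pt}{9pt}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Displaceable sets of large spectral capacity\\[3mm]
in projective and hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
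\begin{minipage}{0.78\linewidth}\small
{\bf Abstract}\\
The spectral invariants of Hamiltonians supported in a displaceable
set are bounded by its displacement energy. Kawasaki and Orita asked
whether a closed symplectic manifold can contain an open set on which
spectral invariants vanish asymptotically without being bounded.
We answer this affirmatively, both for the Oh--Schwarz invariant and
for the Lagrangian spectral invariant. For the former, we construct
open sets of infinite spectral capacity, all of whose compact subsets
are displaceable, in the product of two quartic surfaces, in an
aspherical projective threefold, and in every irrational symplectic
torus. In particular, displaceable subsets of a fixed closed manifold
can have arbitrarily large displacement energy, even when the
symplectic class is integral. Using ergodicity of the mapping class
group action, we also obtain this last conclusion for irrational
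K\"ahler forms on all known hyperk\"ahler manifolds.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Displacement energy and spectrum conditions}

Let $(M,\omega)$ be a closed connected symplectic manifold. A subset
$A\subset M$ is {\bf displaceable} if the time one map of some
Hamiltonian $H:[0,1]\times M\to\R$ moves $\overline A$ off itself.
The {\bf displacement energy} $e(A)$ is the infimum of
$\int_0^1(\max H_t-\min H_t)\,dt$ over all such $H$.

Floer theory assigns to every Hamiltonian its Oh--Schwarz spectral
invariant $c(H)$ (\cite{Sch}, \cite{Oh}). The {\bf spectral capacity}
of an open set $U$ is
\[
c(U):=\sup\{c(H)\mid H\text{ is compactly supported in }U\};
\]
see \cite{CZ} for a recent study. The inequality $c(U)\le e(U)$
underlies the theory of partial quasi-states and quasimorphisms of
Entov and Polterovich \cite{EP2}. Kawasaki and Orita \cite{KO} work
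with two consequences of displaceability, which make sense for $s=c$
and also for the Lagrangian spectral invariant $s=c^L$ of Leclercq
and Zapolsky \cite{LZ}. We write $H\#K$ for the Hamiltonian generating
the composition of the flows of $H$ and $K$.

\begin{definition}\label{def:conditions}
An open set $U\subset M$ satisfies the {\bf asymptotically vanishing
spectrum condition} for $s$ if $\lim_{k\to\infty}s(H^{\#k})/k=0$ for
every $H$ compactly supported in $U$. It satisfies the {\bf normally
bounded spectrum condition} if the numbers $s(H\circ\psi)$, for $H$
compactly supported in $U$ and $\psi\in\Ham(M)$, have a common upper
bound.\footnote{Our Hamiltonians are not normalized to have mean zero.
With that normalization, a Calabi term appears in both conditions.}
\end{definition}

The second condition implies the first. Problem 9.1 of \cite{KO} asks
whether there is an open set satisfying the first condition but not
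the second, for $c$ or for $c^L$.

There is no such set for $c$ when $c(H)+c(\overline H)$ is bounded by
a constant $R$, where $\overline H$ generates the inverse flow. This
is the case on $\C P^n$ by \cite{EP1}. Indeed, the triangle inequality
then gives $c(H^{\#k})\ge k(c(H)-R)$, so the first condition forces
$c(U)\le R$. The problem is thus tied to a more elementary question:
can the displaceable subsets of one closed manifold have arbitrarily
large capacity?

\subsection{Pairs of functions with a small Poisson bracket}

Suppose that two functions $u,v:M\to\R/\Z$ have constant Poisson
bracket $\eps>0$. Then $M$ maps onto a two-torus of area $1/\eps$,
and Hamiltonian flows on this torus lift to $M$. The preimage of a
fixed small disc is displaceable, and has capacity of order $1/\eps$.

On a torus with an irrational linear form there are such pairs with
$\eps\to0$. These are the tori on which Zehnder \cite{Z} found energy
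levels without closed orbits; Usher \cite{U2} extended his
construction to many other irrational manifolds. A nearly degenerate
plane is also the basis of Polterovich's embedding of large balls into
the product of a small torus and a plane (see \cite{Gu}).

The main point of this paper is that irrationality is not needed. In
our first rational example the bracket is constant only along the
levels of a locally defined moment map. It is the difference of two
terms, which nearly cancel on suitable levels. In the second example
a long strip is wound many times around an annulus, and its sheets
are separated by the monodromy of a family of Lagrangian tori.
Integral monodromy has been used in a similar way to produce many
disjoint Hamiltonian isotopic tori (\cite{Ch}, \cite{Br}).

\subsection{Main results}

\begin{definition}
An open set is {\bf compactly displaceable} if each of its compact
subsets is displaceable. A symplectic form is {\bf irrational} if its
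class is not a real multiple of a rational class.
\end{definition}

\begin{theorem}\label{thm:main}
Each of the following manifolds contains a compactly displaceable
open set $U$ with $c(U)=\infty$:
\begin{description}
\item[(i)] the product $S\times S$, where $S\subset\C P^3$ is a smooth
quartic with the Fubini--Study form;
\item[(ii)] any closed symplectic manifold $M$ containing a Lagrangian
submanifold which is the mapping torus of a linear automorphism of
$T^k$ of infinite order, such that $\pi_1(T^k)\to\pi_1(M)$ is
injective;
\item[(iii)] any torus $\R^{2n}/\Z^{2n}$ with an irrational linear
symplectic form.
\end{description}
Case (ii) includes an aspherical projective threefold with a K\"ahler
form of integral class.
\end{theorem}

\begin{proof}
See Subsections \ref{sub:quartic}, \ref{sub:bundles} and
\ref{sub:tori}.
\end{proof}

\begin{corollary}\label{cor:main}
On these manifolds, $U$ satisfies the asymptotically vanishing
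spectrum condition for $c$, but not the normally bounded one.
Moreover, each of them contains displaceable compact sets of
arbitrarily large displacement energy.
\end{corollary}

\begin{proof}
See Lemma \ref{lem:consequences}.
\end{proof}

The Lagrangian half of the problem has the same answer.

\begin{theorem}\label{thm:lag}
Let $a>0$ be irrational. Equip $M=\R^4/\Z^4$ with the form
$dx_1\wedge dy_1+a\,dx_2\wedge dy_2$, and let $L=\{x_1=x_2=0\}$.
Then $M$ contains a compactly displaceable open set which satisfies
the asymptotically vanishing spectrum condition for $c^L$, but not
the normally bounded one.
\end{theorem}

Our last result concerns compact hyperk\"ahler manifolds, always
assumed simply connected with $h^{2,0}=1$.

\begin{theorem}\label{thm:hk}
Let $M$ be a hyperk\"ahler manifold with $b_2(M)\ge5$, some
deformation of which has a holomorphic Lagrangian fibration over a
projective base. For every irrational K\"ahler form on $M$, there are
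displaceable open sets of arbitrarily large spectral capacity, and
hence of arbitrarily large displacement energy.
\end{theorem}

\begin{remark}
The hypotheses of Theorem \ref{thm:hk} hold for K3 surfaces and for
all other known deformation types.
\end{remark}

Theorems \ref{thm:lag} and \ref{thm:hk} are proved in Section
\ref{sec:irrational}.

\section{Spectral invariants}

\subsection{Basic properties}

Signs are chosen so that $c(H)=\max H$ for a $C^2$-small autonomous
$H$, and so that $\{x,y\}=1$ for the form $dx\wedge dy$.

The invariants $s=c$ and $s=c^L$ satisfy $s(0)=0$ and
\begin{equation}\label{eq:axioms}
s(H)-s(K)\le\int_0^1\max_M(H_t-K_t)\,dt,\qquad
s(H\#K)\le s(H)+s(K).
\end{equation}
In addition, $c(H\circ\psi)=c(H)$ for $\psi\in\Ham(M)$, and
$c^L\le c$. See \cite{Oh}, \cite{U1} and \cite{LZ}. We use $c^L$ only
for a linear Lagrangian subtorus of a torus, where $\pi_2(M,L)=0$.

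\begin{theorem}[Usher \cite{U1}]\label{thm:usher}
Let $U$ be an open subset of a closed symplectic manifold $M$.
\begin{description}
\item[(i)] If $U$ is displaceable, then $c(U)\le e(U)$.
\item[(ii)] Let $H\ge0$ be autonomous, compactly supported in $U$, and
equal to its maximum on a nonempty open set. If its flow has no
nonconstant periodic orbit of period at most $1$ which is contractible
in $M$, then $c(U)\ge\max H$.
\end{description}
\end{theorem}

\begin{lemma}\label{lem:consequences}
A compactly displaceable open set $U$ satisfies the asymptotically
vanishing spectrum condition for $c$ and for $c^L$. If $c(U)=\infty$,
it fails the normally bounded condition for $c$, and its compact
subsets have unbounded displacement energy.
\end{lemma}

\begin{proof}
A Hamiltonian $H$ compactly supported in $U$ is supported in an open
set $U'\Subset U$, which is displaceable. The same is true of
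$K=H^{\#k}$ and of $\overline K$. Hence $s(K)\le e(U')$ and
$s(K)\ge-s(\overline K)\ge-e(U')$ for all $k$. This proves the first
claim. The others follow from the definition and from
$c(H)\le e(\overline{U'})$.
\end{proof}

Say that $U\Subset W$ is {\bf displaceable in $W$} if it is displaced
by a Hamiltonian compactly supported in $W$.

\begin{lemma}\label{lem:union}
Let $W_1,W_2,\dots$ be pairwise disjoint open sets, and let
$U_j\Subset W_j$ be open and displaceable in $W_j$. Then
$\bigcup_jU_j$ is compactly displaceable.
\end{lemma}

\begin{proof}
A compact subset lies in finitely many of the $U_j$. The sum of the
corresponding Hamiltonians displaces it.
\end{proof}

\subsection{Heavy sets and Poisson brackets}

\begin{definition}
A compact set $L\subset M$ {\bf controls} $s$ if
$s(H)\ge\min_LH$ for every autonomous $H$.
\end{definition}

A Lagrangian $L$ controls $c^L$, by \cite{LZ}. A set which is heavy
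for the unit of quantum cohomology, in the sense of \cite{EP3},
controls $c$. Indeed, heaviness means that
$\lim c(kH)/k\ge\min_LH$, and $c(H)$ is at least this limit. We need
the following special case of a theorem of Fukaya, Oh, Ohta and Ono.

\begin{theorem}[{\cite[Theorem 1.6]{FOOO}}]\label{thm:heavy}
Let $L$ be a Lagrangian torus in a closed symplectic manifold. Suppose
that some compatible almost complex structure admits no nonconstant
holomorphic sphere and no nonconstant holomorphic disc with boundary
on $L$. Then $L$ is heavy for the unit.
\end{theorem}

The general hypothesis in \cite{FOOO} is that the unit has nonzero
image in the Floer cohomology of $L$. In our case that cohomology is
the ordinary one, and the map is restriction.

The next lemma is a form of the Poisson bracket inequality of Entov,
Polterovich and Zapolsky \cite{EPZ}.

\begin{lemma}\label{lem:bracket}
Suppose that $L$ controls $s$. Let $F,G\in C^\infty(M)$ satisfy
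$F+G=1$ on $L$ and $|\{F,G\}|\le b$ on $M$, where $b>0$. Then
\[
\max\bigl(s(F/b),\,s(G/b)\bigr)\ge\frac1{4b}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=1/b$. At time $t$, the Hamiltonian
$(\lambda F)\#(\lambda G)$ equals
$\lambda F+\lambda G\circ\phi_F^{-\lambda t}$. It differs from
$\lambda(F+G)$ by at most $\lambda^2tb$. By \eqref{eq:axioms},
\[
\lambda\le s(\lambda(F+G))\le s(\lambda F)+s(\lambda G)+\lambda^2b/2.
\]
Thus $s(\lambda F)+s(\lambda G)\ge\lambda/2$.
\end{proof}

\section{Two criteria for large capacity}

\subsection{Slow charts}

\begin{definition}
Let $\eps>0$. An {\bf $\eps$-slow chart} is a smooth, proper,
surjective map $z:W\to\{|z|<7\}\subset\C^m$, with $W\subset M$ open
and $m\ge1$, such that the matrix of Poisson brackets of its real
components is $\eps(\Pi_0+R)$. Here $\Pi_0$ is the standard Poisson
matrix, and the matrix function $R$ has operator norm at most $1/10$
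everywhere.
\end{definition}

\begin{proposition}\label{prop:chart}
For an $\eps$-slow chart, the set $U=\{|z|<1\}$ is displaceable in
$W$, and $c(U)\ge1/(20\eps)$.
\end{proposition}

\begin{proof}
If $h$ is compactly supported in the ball, then $h\circ z$ has compact
support in $W$. Along its flow, $\dot z=\eps(X_h+Y)$ with
$|Y|\le|X_h|/10$.

Take $h$ such that $X_h$ is the first coordinate vector on
$\{|z|\le6\}$. In time $3/\eps$, a trajectory starting in
$\overline U$ stays in $\{|z|\le4.3\}$, and its first coordinate grows
by at least $2.7$. So $U$ is displaceable in $W$.

Next choose a nonincreasing function $\rho$ with $|\rho'|\le1$, equal
to $1/2$ near $0$ and to $0$ near $[1,\infty)$. Put
$H=\rho(|z|^2)/(10\eps)$. On a nonconstant trajectory of $H$ we have
$\rho'(|z|^2)\ne0$, so $|z|$ is a constant $r>0$. Therefore
\[
\dot z=a(iz+Y'),\qquad |Y'|\le r/10,
\]
for a constant $a$ with $0<|a|\le1/5$. For $0\le t\le1$ this gives
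$|z(t)-z(0)|\le0.22\,r$, and hence
\[
a^{-1}\langle\dot z(t),iz(0)\rangle\ge(1-0.22-0.1)\,r^2>0.
\]
The trajectory cannot close up in time at most $1$. Now apply Theorem
\ref{thm:usher}(ii).
\end{proof}

\subsection{Slow tori with parameters}

In the second criterion the bracket depends on parameters. Cutting
off in these parameters creates fast periodic orbits, so we use Lemma
\ref{lem:bracket} in place of Theorem \ref{thm:usher}(ii).

Let $T^2=\R^2/\Z^2$ carry the form $du\wedge dv$.

\begin{definition}\label{def:family}
A {\bf torus with parameters} consists of open sets $V\subset M$ and
$B\subset\R^k$, where $k\ge0$, and a smooth proper map
\[
\Phi=(\mu,u,v):V\longrightarrow B\times T^2.
\]
We require that the components of $\mu$ Poisson commute with each
other and with $u,v$, and that $\{u,v\}=\eps(\mu)$ for a smooth nowhere
vanishing function $\eps$ on $B$.
\end{definition}

\begin{remark}\label{rem:lift}
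Let $h_t$ be a Hamiltonian on $T^2$, and let $\chi\in C_c^\infty(B)$.
The Hamiltonian $\chi(\mu)h_t(u,v)/\eps(\mu)$ has compact support in
$V$. Its flow preserves $\mu$, and over $\{\chi=1\}$ it covers the
flow of $h_t$. In particular, let $\Delta\Subset\Delta'\subset B$ be
open, and let $D$ be displaceable in an open set $D'\subset T^2$.
Then $\Phi^{-1}(\Delta\times D)$ is displaceable in
$\Phi^{-1}(\Delta'\times D')$.
\end{remark}

\begin{proposition}\label{prop:family}
For every open disc $D\subset T^2$ there is $\kappa(D)>0$ with the
following property. Let $\Phi$ be a torus with parameters, and let
$\Delta\subset B$ be an open neighbourhood of a point $b$. Suppose
that $s$ is controlled by a compact subset of $\{\mu=b,\ u=0\}$. Then
\[
s(H\circ\psi)\ge\frac{\kappa(D)}{|\eps(b)|}
\]
for some $\psi\in\Ham(M)$ and some $H$ compactly supported in
$\Phi^{-1}(\Delta\times D)$.
\end{proposition}

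\begin{proof}
Cover the circle $\{u=0\}$ by the interiors of two thin closed discs
$D_1,D_2\subset T^2$, each of area less than that of $D$. Each $D_i$
can be moved into $D$ by a Hamiltonian diffeomorphism of $T^2$.
Choose functions $f_i$ supported in the interior of $D_i$, with
$f_1+f_2=1$ on the circle. Put $C=1+\max|\{f_1,f_2\}|$. These choices
depend only on $D$.

Take $\chi\in C_c^\infty(\Delta)$ with $0\le\chi\le1$ and $\chi(b)=1$,
such that $|\eps|\le2|\eps(b)|$ on $\supp\chi$. The functions
$F_i=\chi(\mu)f_i(u,v)$ add up to $1$ on the controlling set, and
\[
|\{F_1,F_2\}|=\chi^2\,|\eps|\,|\{f_1,f_2\}|\le2C|\eps(b)|.
\]
By Lemma \ref{lem:bracket}, a multiple $F$ of one of the $F_i$ has
$s(F)\ge1/(8C|\eps(b)|)$. By Remark \ref{rem:lift}, some
$\psi\in\Ham(M)$ maps $\supp F$ into $\Phi^{-1}(\Delta\times D)$.
Take $H=F\circ\psi^{-1}$ and $\kappa(D)=1/(8C)$.
\end{proof}

\section{Projective examples}

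\subsection{The product of two quartics}\label{sub:quartic}

Normalize the Fubini--Study form so that lines have area $1$.

\begin{lemma}\label{lem:quartic}
A smooth quartic $S\subset\C P^3$ contains an open set $V_0$ with a
smooth proper map $(\mu,x,y):V_0\to(\frac13,\frac23)\times T^2$ such
that
\[
\{\mu,x\}=\{\mu,y\}=0,\qquad\{x,y\}=\frac1{3\mu}.
\]
For each $m\in(\frac13,\frac23)$, the set $L_m=\{\mu=m,\ x=0\}$ is a
Lagrangian torus with vanishing Maslov class.
\end{lemma}

\begin{proof}
{\bf Step 1: the cone over a cubic.}
Let $f(w_1,w_2,w_3)$ define a smooth plane cubic $E$. Let
$Z=\{f=0\}\setminus\{0\}\subset\C^3\subset\C P^3$. Scalar
multiplication by $e^{2\pi it}$ is a free circle action on $Z$. Up to
sign, its moment map is
\[
\mu=\frac{|w|^2}{1+|w|^2}\in(0,1).
\]
The reduced space at level $\mu$ is $E$, with $\mu$ times the
Fubini--Study form of the plane. The cubic has area $3$. By Moser's
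theorem there are coordinates $(x,y):E\to T^2$ in which the reduced
form is $3\mu\,dx\wedge dy$. Pulled back to $Z$, they have the
required brackets. The set $L_m$ is an oriented circle bundle over a
circle in the reduced space, so it is a Lagrangian torus.

The form $\Omega_0=\operatorname{Res}(dw_1\wedge dw_2\wedge dw_3/f)$
is a nowhere vanishing, $\C^*$-invariant holomorphic $2$-form on $Z$.
Its contraction with the generator of the circle action is the
pullback of a nonzero holomorphic $1$-form $\theta$ on $E$. Thus the
phase of $\Omega_0|_{L_m}$ is the argument of $\theta(\partial_y)$
along the curve $\{x=0\}$. An essential simple closed curve on a flat
torus is isotopic to a straight one. Hence this phase is
null-homotopic.

{\bf Step 2: smoothing.}
Consider the quartics $S_t=\{w_0f+tg=0\}$ for a general quartic form
$g$. They are smooth for small $t\ne0$. The family is a submersion
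near the compact subset $K=\{\frac13\le\mu\le\frac23\}$ of
$Z\subset S_0$. Symplectic parallel transport gives symplectic
embeddings of a neighbourhood of $K$ into $S_t$, which tend smoothly
to the inclusion as $t\to0$.

In the chart $w_0=1$, the residue of
$dw_1\wedge dw_2\wedge dw_3/(f+tg)$ is the restriction of a holomorphic
volume form on $S_t$. Its pullback to $K$ tends to $\Omega_0$. For
small $t$, its phase on the image of each $L_m$ is therefore
null-homotopic, which means that the Maslov class vanishes. Finally,
all smooth quartics are symplectomorphic, since they form a connected
family.
\end{proof}

\begin{lemma}\label{lem:productheavy}
Every torus $L_{m_1}\times L_{m_2}\subset S\times S$ controls $c$.
\end{lemma}

\begin{proof}
On $S$, the moduli spaces of unparametrized somewhere injective
holomorphic spheres have expected dimension $-2$, because $c_1(S)=0$.
For discs with boundary on $L_{m_i}$ the expected dimension is $-1$,
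because the Maslov class vanishes. All these spaces are empty for a
generic compatible $J_i$.

A nonconstant sphere covers a somewhere injective one. By \cite{La},
the existence of a nonconstant disc implies that of a somewhere
injective one. So $J_i$ admits no nonconstant spheres or discs.
Projecting to the factors, we see that the same holds for
$J_1\times J_2$ and $L_{m_1}\times L_{m_2}$. Now apply Theorem
\ref{thm:heavy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Denote by $\mu_i,x_i,y_i$ the functions of Lemma \ref{lem:quartic} on
the two factors. Put
\[
B=\{\tfrac13<\mu_1<\mu_2<\tfrac23\},\qquad
u=x_1+x_2,\qquad v=y_1-y_2.
\]
On the part of $V_0\times V_0$ lying over $B$, the map
$\Phi=(\mu_1,\mu_2,u,v)$ is a torus with parameters, and
\[
\eps(\mu_1,\mu_2)=\frac1{3\mu_1}-\frac1{3\mu_2}.
\]
Choose points $b_j\in B$ tending to $(\frac12,\frac12)$, with open
neighbourhoods $\Delta_j\Subset\Delta_j'\subset B$ such that the
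$\Delta_j'$ are pairwise disjoint. Fix a displaceable disc
$D\subset T^2$, and set
\[
U_j=\Phi^{-1}(\Delta_j\times D),\qquad
W_j=\Phi^{-1}(\Delta_j'\times T^2).
\]
By Remark \ref{rem:lift} and Lemma \ref{lem:union}, the set
$U=\bigcup_jU_j$ is compactly displaceable.

By Lemma \ref{lem:productheavy}, the set $\{\mu=b_j,\ u=0\}$ contains
a torus which controls $c$. Since $c(H\circ\psi)=c(H)$, Proposition
\ref{prop:family} gives
\[
c(U)\ge c(U_j)\ge\kappa(D)/\eps(b_j).
\]
The right hand side tends to infinity.
\end{proof}

\subsection{Lagrangian torus bundles}\label{sub:bundles}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $N\subset M$ be the mapping torus of $A\in GL(k,\Z)$, and let
$A^*$ be the inverse transpose of $A$. Then $T^*N$ is the quotient of
$T^k\times\R^k\times\R^2$ by the group generated by
\[
(q,p,t,\tau)\longmapsto(Aq,\,A^*p,\,t+1,\,\tau).
\]
Identify a neighbourhood of $N$ in $M$ with a neighbourhood
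$\mathcal N$ of the zero section. For some $\delta>0$, it contains the
image $Z$ of $\{p=0,\ |\tau|\le\delta\}$, which is compact.

We construct $U_j\Subset W_j\Subset\mathcal N$ by induction, with the
$W_j$ pairwise disjoint and $\overline{W_j}\cap Z=\emptyset$.

{\bf Step 1: embedding a long rectangle.}
Let $Q_j=(-j,j)\times(-\delta,\delta)$. The open set
$\mathcal N\setminus\bigcup_{i<j}\overline{W_i}$ contains $Z$. So, for
some $\eta>0$, it contains the image of
$T^k\times\{|p|<\eta\}\times\overline{Q_j}$.

Since $A$ has infinite order, the periodic points of $A^*$ lie in a
countable union of proper subspaces. Pick a nonperiodic $p_j$ with
$0<|p_j|<\eta$. Take a ball $\Delta'\Subset\{0<|p|<\eta\}$ around
$p_j$, so small that
\[
(A^*)^l\Delta'\cap\Delta'=\emptyset\qquad\text{for }0<|l|\le2j.
\]
Then $T^k\times\Delta'\times Q_j$ injects into $T^*N$. Let $W_j$ be
its image.

{\bf Step 2: displacement.}
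The rectangle $Q_j$ has area $4j\delta$. It contains a disc $D$ of
area $j\delta$ which is displaced by a Hamiltonian $g$ compactly
supported in $Q_j$. Choose a ball $\Delta\Subset\Delta'$, and put
$U_j=T^k\times\Delta\times D$. If $\chi\in C_c^\infty(\Delta')$ equals
$1$ near $\overline\Delta$, then $\chi(p)g$ displaces $U_j$ in $W_j$.

{\bf Step 3: capacity.}
Identify $D$ symplectically with a round disc. Choose a radial function
$h\ge0$, compactly supported in $D$ and equal to its maximum
$j\delta/2$ near the centre, with slope less than $1$ in absolute value
as a function of the enclosed area. Its nonconstant orbits have period
greater than $1$. Let $\beta\in C_c^\infty(\Delta)$ satisfy
$0\le\beta\le1$ and equal $1$ on a smaller ball. Put $H=\beta(p)h$.

Along a trajectory of $H$, both $p$ and $h$ are constant. The
$D$-component follows the flow of $h$ at speed $\beta(p)\le1$. The
$T^k$-component moves with the constant velocity $\pm h\nabla\beta(p)$.
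An orbit of period at most $1$ thus has constant $D$-component. If it
is nonconstant, it is a closed straight line in $T^k$, and so is not
contractible in $M$. By Theorem \ref{thm:usher}(ii),
$c(U_j)\ge j\delta/2$. Lemma \ref{lem:union} finishes the proof.
\end{proof}

\begin{proposition}
There is an aspherical projective threefold, with a K\"ahler form of
integral class, to which Theorem \ref{thm:main}(ii) applies.
\end{proposition}

\begin{proof}
We use a Kuga fibre variety \cite{Ku}. Let $\mathcal B$ be an
indefinite division quaternion algebra over $\Q$, with a maximal order
$\mathcal O$. Let $\Gamma$ be a torsion-free subgroup of finite index
in the group of norm one units of $\mathcal O$. It acts freely on the
upper half-plane $\mathbb H$, with compact quotient $C$. Let
\[
X=\Gamma\backslash\bigl(\mathbb H\times\mathcal B_\R/\mathcal O\bigr),
\]
where $\Gamma$ acts on $\mathcal B_\R\cong M_2(\R)$ by left
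multiplication. This is a holomorphic family of abelian surfaces over
$C$. It is aspherical, with fundamental group
$\mathcal O\rtimes\Gamma$.

Let $\gamma\in\Gamma$ represent a simple closed geodesic of $C$. Then
$F=\Q(\gamma)$ is a real quadratic field. By the Skolem--Noether
theorem there is a nonzero $\nu\in\mathcal B$ with
$\nu x=\overline x\nu$ for all $x\in F$. It has trace zero, so
$\nu^2\in\Q$. Replacing $\nu$ by $x\nu$ multiplies $\nu^2$ by the norm
of $x$. We may therefore assume that $\nu^2<0$.

For such $\nu$, with a suitable choice of sign, the form
\[
\sigma(x,y)=\operatorname{trd}(\nu\,\overline x\,y)
\]
is a rational $\Gamma$-invariant polarization of the fibres. It
descends to a closed $2$-form on $X$. This is the Betti form of the
polarized family: it has type $(1,1)$, is semipositive, is positive on
the fibres, and has rational class (\cite{Ku}, \cite{Mo}). Add the
pullback of an area form of total area $1$ on $C$, and rescale. The
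result is a K\"ahler form of integral class, so $X$ is projective.

The form $\sigma$ vanishes on $F_\R$, since all elements of $\nu F$
have trace zero. Hence the subtori $F_\R/(F\cap\mathcal O)$ over the
axis of $\gamma$ sweep out an embedded Lagrangian submanifold of $X$.
It is the mapping torus of multiplication by $\gamma$, which has
infinite order. The fundamental group $F\cap\mathcal O$ of its fibre
injects into $\pi_1(X)$.
\end{proof}

\section{Irrational forms}\label{sec:irrational}

\subsection{Tori}\label{sub:tori}

Fix pairwise disjoint open intervals $I_1,I_2,\dots\subset\R/\Z$.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $\Pi$ be the Poisson matrix of the form. We claim that, for some
$k\in\Z^{2n}$, the vector $\Pi k$ is not proportional to a rational
vector. Otherwise $\Pi e_i=\lambda_ir_i$, with the $r_i$ rational and
linearly independent. Considering $\Pi(e_i+e_j)$ then shows that
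$\lambda_i/\lambda_j\in\Q$ for all $i,j$. This contradicts
irrationality.

Put $u=k\cdot x$. The brackets $\{u,l\cdot x\}$, for $l\in\Z^{2n}$,
form a noncyclic subgroup of $\R$, which is therefore dense. So there
are functions $v=l\cdot x$ with $\{u,v\}$ positive and arbitrarily
small. For each of them, $(u,v):M\to T^2$ is surjective.

Choose a round disc of radius $r_j$ in $I_j\times\R/\Z$. Choose $v_j$
with $0<49\{u,v_j\}/r_j^2\le1/j$. Let $W_j$ be the preimage of the disc
under $(u,v_j)$. Rescaling the disc to radius $7$ gives an
$\eps_j$-slow chart on $W_j$ with $\eps_j\le1/j$. The sets $W_j$ are
pairwise disjoint, since $u(W_j)\subset I_j$. Now apply Proposition
\ref{prop:chart} and Lemma \ref{lem:union}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Choose discs $D_j$ which are displaceable in $I_j\times\R/\Z$. Put
$u=x_1+x_2$ and $v_j=m_jy_1-n_jy_2$, with integers $m_j,n_j$. Then
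$\{u,v_j\}=m_j-n_j/a$. Since $a$ is irrational, we can arrange that
\[
0<m_j-n_j/a\le\kappa(D_j)/j.
\]
Each $\Phi_j=(u,v_j):M\to T^2$ satisfies Definition \ref{def:family}
with $k=0$.

The set $U=\bigcup_j\Phi_j^{-1}(D_j)$ is compactly displaceable, by
Remark \ref{rem:lift} and Lemma \ref{lem:union} with
$W_j=u^{-1}(I_j)$. By Lemma \ref{lem:consequences}, it satisfies the
asymptotically vanishing condition for $c^L$. On the other hand, $L$
controls $c^L$ and lies in $\{u=0\}$. Proposition \ref{prop:family}
gives $H_j$ compactly supported in $U$ and $\psi_j\in\Ham(M)$ with
$c^L(H_j\circ\psi_j)\ge j$.
\end{proof}

\subsection{Hyperk\"ahler manifolds and dense orbits}

The mapping class group of a hyperk\"ahler manifold acts on the
Teichm\"uller space of its symplectic forms of K\"ahler type, which is
described in \cite{AV}. Ratner's theorem shows that, at fixed volume,
irrational forms have dense orbits. We use this result of Entov and
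Verbitsky in the following form, and follow their method of
transporting an open condition along a dense orbit.

\begin{theorem}[\cite{EV}]\label{thm:ergodic}
Let $(M,I)$ be a hyperk\"ahler manifold with $b_2\ge5$, and let
$\omega$ be an irrational K\"ahler form on it. Let $I'$ be a
deformation of $I$ through complex structures of hyperk\"ahler type,
and let $\omega'$ be a K\"ahler form on $(M,I')$ of the same volume.
Then there are diffeomorphisms $f_i$ of $M$ with
$f_i^*\omega\to\omega'$ in the $C^\infty$ topology.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
Let $\dim_\C M=2n$, and let $\pi:(M,I')\to Y$ be a Lagrangian fibration
on a deformation. Let $\omega_0$ be a K\"ahler form for $I'$. Let
$\eta$ be the Fubini--Study form of a projective embedding of $Y$.
For $t>0$, the form
\[
\omega_t=\omega_0+t^{-1}\pi^*\eta
\]
is K\"ahler. Its volume is of order $t^{-n}$ as $t\to0$, because
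$\dim_\C Y=n$. So $\lambda_t\omega_t$ has the same volume as $\omega$
for a factor $\lambda_t$ of order $t^{1/2}$.

Choose a closed Darboux ball for $\eta$, of radius $r$, in the smooth
part of $Y$ and consisting of regular values of $\pi$. Compose $\pi$
with the Darboux coordinates multiplied by $7/r$. This gives a proper
surjection $z:W\to\{|z|<7\}$ which is smooth up to the boundary.

The $\omega_t$-orthogonal complement of the fibres does not depend on
$t$, and on it $\omega_t=t^{-1}(\pi^*\eta+t\omega_0)$. Hence the
Poisson matrix of $z$ for the form $\lambda_t\omega_t$ is
\[
\eps_t\bigl(\Pi_0+O(t)\bigr),\qquad
\eps_t=\frac{49\,t}{r^2\lambda_t}\longrightarrow0,
\]
uniformly on $\overline W$.

Fix $t$ so small that the error term has norm less than $1/20$. Then
$z$ is an $\eps_t$-slow chart for every symplectic form sufficiently
close to $\lambda_t\omega_t$. By Theorem \ref{thm:ergodic}, one of
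these forms is a pullback of $\omega$ by a diffeomorphism. Thus
$(M,\omega)$ has $\eps$-slow charts for arbitrarily small $\eps$.
The result follows from Proposition \ref{prop:chart} and Theorem
\ref{thm:usher}(i).
\end{proof}

\subsection{Closing remarks}

The proofs of parts (ii) and (iii) of Theorem \ref{thm:main} remain
valid after multiplying $M$ by any closed symplectic manifold: one
pulls back all the sets and Hamiltonians. So Corollary \ref{cor:main}
holds for some closed manifold of every even dimension at least four.
It holds for some projective manifold with integral K\"ahler class in
every even real dimension at least six.

We have not determined all the manifolds for which the two conditions
of Definition \ref{def:conditions} differ. In particular, our arguments
do not decide this for the standard symplectic torus of dimension at
least four, and they give no four-dimensional example with rational
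symplectic class.

\end{document}
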